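\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}

\title{Non-wandering points of parabolic equations on the circle:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shen, Wang and Zhou on the non-wandering
points of
\[
u_t=u_{xx}+f(t,u,u_x),\quad t>0,\ x\in S^1=\R/2\pi\Z,
\]
with $f$ autonomous or periodic in time. Such a point is an equilibrium or the
profile of a rotating wave in the first case, and it is fixed by the Poincar\'e
map up to a spatial shift in the second. No rotation occurs when $f$ is even in
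$u_x$. Beyond well-posedness, the proof uses only the classical zero number
theorem. It needs no information on $\omega$-limit sets, no spectral theory and
no invariant manifolds, and the hypothesis of a compact global attractor is
weakened to global existence of solutions.
\end{abstract}

\section{Introduction}

A point of a dynamical system is non-wandering if orbits starting arbitrarily
close to it come back arbitrarily close to it after arbitrarily long times. Every
$\omega$-limit point has this property, but the converse fails in general.
Deciding whether it holds for a given system is one of the steps toward the
Morse--Smale property, and hence toward structural stability.

We consider this question for the equation
\begin{equation}\label{eq}
u_t=u_{xx}+f(t,u,u_x),\quad t>0,\ x\in S^1=\R/2\pi\Z,
\end{equation}
where $f\in C^2(\R^3,\R)$ satisfies either
\begin{equation}\label{aut}
f(t,y,z)\equiv f(y,z)
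\end{equation}
or, for some $T>0$,
\begin{equation}\label{per}
f(t+T,y,z)\equiv f(t,y,z).
\end{equation}
The conclusions are stronger under the additional symmetry
\begin{equation}\label{even}
f(t,y,-z)\equiv f(t,y,z).
\end{equation}

In the autonomous case, Angenent and Fiedler \cite{AF} and Matano \cite{Ma88}
showed that bounded solutions approach equilibria or rotating waves. For
autonomous nonlinearities that may also depend on $x$, Joly and Raugel \cite{JR}
determined the non-wandering set for generic $f$. Recently Cheng, Zhang and Zhou
\cite{CZZ} studied the Birkhoff center of such equations, which is a subset of
the non-wandering set.

In the time periodic case, Sandstede and Fiedler \cite{SF} proved that the
$\omega$-limit set of a bounded orbit of the Poincar\'e map consists of shifts of
one function. Under \eqref{even} it is a single fixed point, by the work of Chen
and Matano \cite{CM}. For separated boundary conditions, convergence to periodic
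solutions is proved in \cite{CM,BPS}, and all non-wandering points
\cite[Lemma 4.6]{CCH}, indeed all chain recurrent points \cite{CP}, are fixed
points of the Poincar\'e map.

The non-wandering points of \eqref{eq} were classified in both cases by Shen,
Wang and Zhou \cite{SWZ}, assuming that a compact global attractor exists. Su and
Zhou \cite{SZ} then used the classification in their proof of the Morse--Smale
property. The argument of \cite{SWZ} starts from the description of
$\omega$-limit sets in \cite{Ma88,SF} and follows the orbit of a non-wandering
point to its limiting profile. When this profile is constant in $x$, it relies on
invariant manifolds, roughness of exponential dichotomies and the Sacker--Sell
spectrum. Our purpose is to give a direct proof which needs none of these tools.

Throughout, the phase space is the fractional power space $X=H^{2\alpha}(S^1)$,
$3/4<\alpha<1$, which embeds in $C^1(S^1)$. We write $u(t,\cdot;u_0)$ for the
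solution of \eqref{eq} equal to $u_0\in X$ at $t=0$, and we assume only that
\begin{equation}\label{H}
u(t,\cdot;u_0)\text{ exists for all }t\ge0,\text{ for every }u_0\in X. \tag{H}
\end{equation}
This is part of the attractor hypothesis in \cite{SWZ}. We prove the following.

\begin{itemize}
\item (see {\bf Theorem} \ref{aut-thm}) {\it Every non-wandering point of
\eqref{eq}+\eqref{aut} lies in its own $\omega$-limit set, and it is a fixed
point or generates a rotating wave. Under \eqref{even} it is a fixed point.}

\item (see {\bf Theorem} \ref{per-thm}) {\it Every non-wandering point of the
Poincar\'e map $P$ of \eqref{eq}+\eqref{per} lies in its own $\omega$-limit set,
and $P$ maps it to one of its spatial shifts. Under \eqref{even} it is fixed by
$P$.}
\end{itemize}

The basic devices are known. From the last step of the proof of
\cite[Theorem 3.1]{SWZ} we take the idea of trapping a zero number between the
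two ends of a returning orbit and deducing that the spatial maximum is monotone
along that orbit. Comparing a solution with its time translates is the method of
\cite{CM,BPS}, comparing it with its spatial shifts is that of \cite{Ma88,SF},
and the use of reflections comes from \cite{CM}.

The simplification rests on two observations. First, the return of nearby orbits
already forces the relevant zero numbers to be constant, for every admissible
time lag and every spatial shift. Their values never have to be computed, so the
behavior of the solution as $t\to\infty$ plays no role. Second, in the autonomous
case the time lag can be adjusted slightly so that it divides the return time.
One telescoping sum then settles both cases.

Section 2 recalls the zero number theorem and proves the first observation.
Section 3 contains the main argument and treats the autonomous case. The periodic
case follows in Section 4, and Section 5 comments on the hypotheses and the
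method.

\section{Preliminaries}

This section applies to both cases. We put $\TT=(0,\infty)$ under \eqref{aut} and
$\TT=\{T,2T,3T,\dots\}$ under \eqref{per}, so that each element of $\TT$ is a
period of $f$ in $t$.

\subsection{The solution operator and its symmetries}

For $v\in X$, $t\ge0$ and $a\in S^1$, let
\[
S_tv=u(t,\cdot;v),\qquad \sigma_av=v(\cdot+a),\qquad
\Sigma v=\{\sigma_av\,|\,a\in S^1\}.
\]
The map $(a,v)\mapsto\sigma_av$ is continuous from $S^1\times X$ to $X$. By
\cite[Theorems 3.3.3, 3.4.1 and 3.5.2]{He}, solutions are unique, the map
$(t,v)\mapsto S_tv$ is continuous from $[0,\infty)\times X$ to $X$, and
$t\mapsto S_tv$ is $C^1$ from $(0,\infty)$ to $X$. In particular $u_t$, $u_{tx}$
and, by the equation, $u_{xx}$ are continuous for $t>0$. Uniqueness gives
\begin{equation}\label{comm}
S_t\sigma_a=\sigma_aS_t,\qquad S_{t+\tau}=S_tS_\tau
\qquad(t\ge0,\ a\in S^1,\ \tau\in\TT).
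\end{equation}

\subsection{Zero number of the difference of two solutions}

For $v\in C^1(S^1)$, let $Z(v)$ be the number of zeros of $v$. A zero $x$ is
\emph{simple} if $v'(x)\ne0$ and \emph{multiple} otherwise. If $v$ has no
multiple zero, then $Z$ is finite and constant on a $C^1$-neighborhood of $v$.

We use the following classical theorem of Angenent \cite{An}; see also
\cite{Ma82,Ch}.

\begin{lem}\label{zero}
Let $w$ be continuous on $[0,\infty)\times S^1$, with $w(0,\cdot)\not\equiv0$,
and let it be a classical solution of
\begin{equation}\label{lin}
w_t=w_{xx}+\beta(t,x)w_x+\gamma(t,x)w,\quad t>0,\ x\in S^1,
\end{equation}
where $\beta,\beta_t,\beta_x,\gamma$ are continuous on $(0,\infty)\times S^1$.
\begin{itemize}
\item[{\rm(a)}] $Z(w(t,\cdot))$ is finite and non-increasing for $t>0$.
\item[{\rm(b)}] If $w(t,\cdot)$ has a multiple zero and $0<s<t<s'$, then
$Z(w(s,\cdot))>Z(w(s',\cdot))$.
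\end{itemize}
\end{lem}

By (a) and (b), each interval $[\epsilon,\infty)$ with $\epsilon>0$ contains only
finitely many times at which $w$ has a multiple zero. The lemma applies to the
difference $w=u-\tilde u$ of two solutions of \eqref{eq} with distinct initial
values, since $w$ satisfies \eqref{lin} with
\[
(\gamma,\beta)=\int_0^1(f_y,f_z)(t,\tilde u+\lambda w,\tilde u_x+\lambda w_x)\,d\lambda,
\]
and these coefficients are $C^1$ for $t>0$.

\subsection{Zero number along returning sequences}

\begin{defn}
Let $t_n\in\TT$ with $t_n\to\infty$. A sequence $(u_n)_{n\ge1}$ in $X$
\emph{returns to $u_0$ along $(t_n)$} if $u_n\to u_0$ and $S_{t_n}u_n\to u_0$
in $X$.
\end{defn}

Suppose that $(u_n)$ returns to $u_0$ along $(t_n)$, that $a_n\to a$ in $S^1$,
and that $h_n\to h$ in $\TT$. By \eqref{comm}, $\sigma_{a_n}S_{h_n}$ commutes
with $S_{t_n}$. Hence, by continuity,
\begin{equation}\label{ret}
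(\sigma_{a_n}S_{h_n}u_n)\ \text{ returns to }\ \sigma_aS_hu_0\ \text{ along }(t_n).
\end{equation}

\begin{lem}\label{pair}
Let $(u_n)$ and $(v_n)$ return to $u_0$ and $v_0$ along the same sequence
$(t_n)$. Suppose that $u_0\ne v_0$, and let $\delta>0$ be arbitrary.
\begin{itemize}
\item[{\rm(i)}] For all large $n$, the function $S_tu_n-S_tv_n$ has no multiple
zero for any $t\in[\delta,t_n]$.
\item[{\rm(ii)}] $S_\delta u_0-S_\delta v_0$ has no multiple zero.
\end{itemize}
\end{lem}

\begin{proof}
Put $w_n(t)=S_tu_n-S_tv_n$ and $w(t)=S_tu_0-S_tv_0$. Lemma \ref{zero} applies to
$w$, and to $w_n$ for large $n$. Choose $0<s<\delta<s'$ such that neither $w(s)$
nor $w(s')$ has a multiple zero.

Both $w_n(s)$ and $w_n(s+t_n)=S_sS_{t_n}u_n-S_sS_{t_n}v_n$ converge to $w(s)$ in
$C^1$. For large $n$ they therefore both have $Z(w(s))$ zeros, and Lemma
\ref{zero}(a) gives
\begin{equation}\label{const}
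Z(w_n(t))=Z(w(s))\quad\text{for all }t\in[s,s+t_n].
\end{equation}
As $[\delta,t_n]\subset(s,s+t_n)$, Lemma \ref{zero}(b) yields (i).

For large $n$ we may take $t=s'$ in \eqref{const}. Since $w_n(s')\to w(s')$ in
$C^1$, we obtain $Z(w(s'))=Z(w(s))$, and Lemma \ref{zero}(b) yields (ii).
\end{proof}

\section{The autonomous case}

\begin{defn}
We call $u_0\in X$ a \emph{non-wandering point} of \eqref{eq}+\eqref{aut} if, for
each neighborhood $U$ of $u_0$, there are arbitrarily large $t$ with
$S_tU\cap U\ne\emptyset$.
\end{defn}

Equivalently, some sequence returns to $u_0$ along some $(t_n)$. The point $u_0$
is a \emph{fixed point} if $S_tu_0=u_0$ for all $t\ge0$. It \emph{generates a
rotating wave} if it is not constant and $u(t,x;u_0)=u_0(x-ct)$ with $c\ne0$.

\begin{thm}\label{aut-thm}
Assume \eqref{H}, and let $u_0$ be a non-wandering point of
\eqref{eq}+\eqref{aut}. Then $u_0$ lies in its own $\omega$-limit set, and it is
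a fixed point or generates a rotating wave. If \eqref{even} holds, it is a fixed
point.
\end{thm}

The proof rests on two lemmas. They are stated and proved under either
\eqref{aut} or \eqref{per}, so that they also serve in Section 4.

\begin{lem}\label{key}
Let $(u_n)$ return to $u_0$ along $(t_n)$. Suppose that $t_n=k_nh_n$, where the
$k_n$ are positive integers and $h_n\to h$ in $\TT$. Then $S_hu_0\in\Sigma u_0$.
\end{lem}

\begin{proof}
If two $C^1$ functions on $S^1$ have the same maximum value, we can shift the
second so that both attain it at the same point. That point is then a multiple
zero of their difference. In view of \eqref{comm}, for $v\in X$, $\tau\in\TT$ and
$t>0$ this says:
\begin{equation}\label{touch}
\begin{gathered}
\text{if }\max S_{t+\tau}v=\max S_tv,\text{ then}\\
S_tv-S_t(\sigma_aS_\tau v)\text{ has a multiple zero for some }a\in S^1.
\end{gathered}
\end{equation}

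Suppose that $S_hu_0\notin\Sigma u_0$, so that $\sigma_aS_hu_0\ne u_0$ for every
$a$. By \eqref{ret}, Lemma \ref{pair} then applies with
\begin{equation}\label{vn}
v_n=\sigma_{a_n}S_{h_n}u_n,\qquad v_0=\sigma_aS_hu_0,
\end{equation}
whenever $a_n\to a$ in $S^1$. Taking $a_n=a$ and $\delta=h$ in Lemma
\ref{pair}(ii), we see that $S_hu_0-S_h(\sigma_aS_hu_0)$ has no multiple zero for
any $a$. So \eqref{touch} gives
\[
\mu:=\max S_{2h}u_0-\max S_hu_0\ne0.
\]

Now consider the continuous functions
\[
d_n(t)=\max S_{t+h_n}u_n-\max S_tu_n.
\]
We have $d_n(h_n)\to\mu$, whereas
\begin{equation}\label{tele}
\sum_{j=1}^{k_n}d_n(jh_n)=\max S_{h_n}(S_{t_n}u_n)-\max S_{h_n}u_n\longrightarrow0,
\end{equation}
because both maxima on the right tend to $\max S_hu_0$. For large $n$ the sum is
thus smaller in absolute value than its first term, so it has terms of both
signs. Hence $d_n(s_n)=0$ for some $s_n\in[h_n,t_n]\subset[h/2,t_n]$.

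By \eqref{touch}, there are $a_n\in S^1$ such that $S_{s_n}u_n-S_{s_n}v_n$ has a
multiple zero, with $v_n$ as in \eqref{vn}. After passing to a subsequence, which
preserves all the hypotheses, $(a_n)$ converges. This contradicts Lemma
\ref{pair}(i) with $\delta=h/2$.
\end{proof}

\begin{lem}\label{refl}
Let $(u_n)$ return to $u_0$ along $(t_n)$, and let $h\in\TT$ be such that
$S_hu_0\in\Sigma u_0$.
\begin{itemize}
\item[{\rm(i)}] There are integers $l_j\to\infty$ with $S_{l_jh}u_0\to u_0$.
\item[{\rm(ii)}] If \eqref{even} holds, then $S_hu_0=u_0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $S_hu_0=\sigma_ru_0$. By \eqref{comm}, $S_{lh}u_0=\sigma_{lr}u_0$ for
all integers $l\ge1$. It suffices to choose $l_j\to\infty$ with $l_jr\to0$
in $S^1$.

(ii) Write $u(t,x)=u(t,x;u_0)$. Let $b$ be a maximum point of $S_hu_0$, and put
$(\rho v)(x)=v(2b-x)$. The reflection $\rho$ is continuous on $X$ and, by
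\eqref{even}, commutes with every $S_t$. Hence $(\rho u_n)$ returns to $\rho u_0$
along $(t_n)$. The function $S_hu_0-S_h\rho u_0=S_hu_0-\rho S_hu_0$ has a
multiple zero at $b$, so Lemma \ref{pair}(ii) forces $\rho u_0=u_0$. Therefore
$\rho S_tu_0=S_tu_0$, and in particular
\begin{equation}\label{crit}
u_x(t,b)=0\quad\text{for all }t\ge0.
\end{equation}

Suppose that $S_hu_0\ne u_0$. By \eqref{ret} and Lemma \ref{pair}(ii) with
$v_n=S_hu_n$, the function $u(t+h,\cdot)-u(t,\cdot)$ has no multiple zero for any
$t>0$. By \eqref{crit}, its value at $b$ never vanishes, and so has the same sign
for all $t>0$. Thus the sequence $(u(lh,b))_{l\ge1}$ is strictly monotone. But by
(i) its subsequence $u((l_j+1)h,b)$ converges to its first term $u(h,b)$, which
is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aut-thm}]
Let $(u_n)$ return to $u_0$ along $(t_n)$. Given any $h>0$, put
$k_n=\lceil t_n/h\rceil$ and $h_n=t_n/k_n$. Since $t_n\to\infty$, we have
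$h_n\to h$, and Lemma \ref{key} gives
\[
S_hu_0\in\Sigma u_0\quad\text{for every }h>0.
\]
By Lemma \ref{refl}, $u_0$ lies in its own $\omega$-limit set, and it is a fixed
point if \eqref{even} holds. It is also a fixed point if it is constant, since
then $\Sigma u_0=\{u_0\}$.

If $u_0$ is not constant, let $L>0$ be its least spatial period. The map
$a\mapsto\sigma_au_0$ is a continuous bijection from $\R/L\Z$ onto $\Sigma u_0$,
hence a homeomorphism. Lifting the path $t\mapsto S_tu_0$, we find a continuous
$\theta:[0,\infty)\to\R$ with $\theta(0)=0$ and $S_tu_0=\sigma_{\theta(t)}u_0$.
By \eqref{comm}, the continuous function $\theta(t+s)-\theta(t)-\theta(s)$ takes
values in $L\Z$. It vanishes at $t=s=0$, hence everywhere. So $\theta$ is
continuous and additive, that is, $\theta(t)=-ct$ for some $c\in\R$, and
$u(t,x;u_0)=u_0(x-ct)$. This is a fixed point if $c=0$ and a rotating wave if
$c\ne0$.
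\end{proof}

\section{The time periodic case}

Let $P=S_T$ be the Poincar\'e map of \eqref{eq}+\eqref{per}. By \eqref{comm},
$P^k=S_{kT}$.

\begin{defn}
We call $u_0\in X$ a \emph{non-wandering point} of \eqref{eq}+\eqref{per} if, for
each neighborhood $U$ of $u_0$, there are arbitrarily large integers $k$ with
$P^kU\cap U\ne\emptyset$.
\end{defn}

In the terminology of \cite{SWZ}, $u_0$ is a \emph{$T$-periodic point} if
$Pu_0=u_0$, and it \emph{generates a rotating wave on the torus} if
$Pu_0=\sigma_ru_0\ne u_0$ for some $r\in S^1$. In the latter case $u_0$ is
necessarily non-constant.

\begin{thm}\label{per-thm}
Assume \eqref{H}, and let $u_0$ be a non-wandering point of
\eqref{eq}+\eqref{per}. Then $u_0$ lies in its own $\omega$-limit set under $P$,
and it is a $T$-periodic point or generates a rotating wave on the torus. If
\eqref{even} holds, it is a $T$-periodic point.
\end{thm}

\begin{proof}
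By definition, some sequence $(u_n)$ returns to $u_0$ along times $t_n=k_nT$ with
integers $k_n\to\infty$. Lemma \ref{key} with $h_n=h=T$ gives
$Pu_0\in\Sigma u_0$, which is the stated alternative. The other two assertions
are Lemma \ref{refl} with $h=T$.
\end{proof}

\section{Concluding Remarks}

\noindent{\bf Remark 1.} No compactness of orbits has been used: the only
subsequence in Lemma \ref{key} is extracted from the shifts $a_n\in S^1$. This is
why \eqref{H} can replace the existence of a compact global attractor. The
theorems apply, for instance, whenever $f_y$ and $f_z$ are bounded, whether or not
the equation is dissipative.

\medskip
\noindent{\bf Remark 2.} In \cite{SWZ}, Lemmas 3.1--3.3 and 4.1--4.3, together
with the linear theory behind them, serve to show that
$Z(S_{t+h}u_0-\sigma_aS_tu_0)$ is eventually constant for a suitable large lag
$h$. They do so by computing its value from the limiting profile. Our Lemma
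\ref{pair}, combined with \eqref{ret}, takes the place of all of these. The
choice $h_n=t_n/k_n$ and the sum \eqref{tele} also remove the distinction made
there between rationally dependent and independent times.

\medskip
\noindent{\bf Remark 3.} Since $\omega$-limit points are non-wandering, the
description of individual $\omega$-limit points in \cite{AF,Ma88,SF} is a
consequence of Theorems \ref{aut-thm} and \ref{per-thm} rather than an ingredient
of their proofs. The further fact that the whole $\omega$-limit set of a bounded
orbit lies in a single set $\Sigma\phi$ is neither used nor reproved here.

\end{document}
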